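\documentclass[a4paper,11pt]{article}
\usepackage[left=2.8cm,right=2.8cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,sectsty}
\sectionfont{\centering}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Fac}[Theo]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}
\newtheorem{Ass}[Theo]{Assumption}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\mathfrak{Re}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\var}{var}

\title{\textbf{The exact speed of mixing of linear operators with respect to Gaussian measures}}
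\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine, up to an absolute constant, the speed of mixing of any operator on a separable Banach space with respect to any nondegenerate invariant Gaussian measure, for functions with prescribed moduli of continuity. It is the speed of the linear functionals which have these moduli on the Cameron--Martin unit ball. When the measure comes from an $\alpha$-H\"olderian $\T$-eigenvector field, it follows that the correlations between a $\beta$-H\"olderian and a $\gamma$-H\"olderian function are $O(n^{-\alpha\min(\beta,\gamma)})$. On Hilbert spaces, for fields which are H\"olderian on the whole circle, $\alpha$ can be replaced by any number less than $\alpha+\frac12$ outside a set of integers of density zero. Neither exponent can be improved, even by changing the measure.
\end{abstract}

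\noindent Mathematics Subject Classification (2020) codes: 37A25, 47A16, 60G15, 46B70

\section{Introduction}

This paper is concerned with the rate at which a bounded linear operator $T$ on a separable Banach space $X$ mixes an invariant Gaussian measure $m$. Bayart and Grivaux \cite{BG1,BG2} constructed such measures from the eigenvectors of $T$ with unimodular eigenvalues, and gave conditions under which they have the following property.

\begin{Def}
Let $m$ be a $T$-invariant Borel probability measure on $X$. The \emph{correlation of order $n$} of two real functions $f,g\in L^2(m)$ is
\[
\I_n(f,g)=\int_X f(T^nx)g(x)\,dm(x)-\int_Xf\,dm\int_Xg\,dm .
\]
The operator $T$ is \emph{strongly mixing} if $\I_n(f,g)\to0$ for all such $f$ and $g$.
\end{Def}

The quantitative study was started by Devinck \cite{D}. He considered an operator on a Hilbert space whose unimodular eigenvectors are parametrized by an $\alpha$-H\"olderian field, and showed that no speed is valid on all of $L^2(m)$. His main result \cite[Theorem 5.19]{D} is
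\begin{equation}\label{devinck}
|\I_n(f,g)|\le C\,n^{-\alpha}\,\|f\|_{\mathcal X}\|g\|_{\mathcal Y}.
\end{equation}
The spaces $\mathcal X$ and $\mathcal Y$ are defined by conditions on all the Wiener chaos components; for a smooth function, these involve the derivatives of every order. Bayart \cite{Ba} then obtained speeds on Banach spaces, for non-Gaussian measures and for functions given by everywhere convergent Taylor series. Mau and Privault \cite{MP} obtained speeds for weighted shifts under infinitely divisible measures, for linear combinations of exponentials. These results are upper bounds, and they do not cover H\"olderian functions, which are the usual observables in dynamics. We shall work with arbitrary moduli of continuity.

\begin{Def}
A \emph{modulus} is a nonzero continuous concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We write $\Lambda_\omega$ for the set of functions $f:X\to\mathbb R$ such that $|f(x)-f(y)|\le\omega(\|x-y\|)$ for all $x,y\in X$. The \emph{speed of mixing} for two moduli $\omega$ and $\eta$ is
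\[
\M_n(\omega,\eta)=\sup\{|\I_n(f,g)|\,;\ f\in\Lambda_\omega,\ g\in\Lambda_\eta\}.
\]
For $\beta\in(0,1]$, the modulus $t\mapsto t^\beta$ is denoted simply by $\beta$.
\end{Def}

\noindent By the uniform boundedness principle, a positive sequence $(s_n)$ satisfies $|\I_n(f,g)|\le C_{f,g}\,s_n$ for every $f\in\Lambda_\omega$ and $g\in\Lambda_\eta$ if and only if $\M_n(\omega,\eta)=O(s_n)$.

Our main result (Theorem \ref{main}) computes this speed. Let $\K$ be the unit ball of the Cameron--Martin space of $m$, and put
\begin{align*}
\LL_\omega&=\{u\in X^*\,;\ |u(z)|\le\omega(\|z\|)\text{ for every }z\in\K\},\\
\Gamma_n(\omega,\eta)&=\sup\{|\I_n(u,v)|\,;\ u\in\LL_\omega,\ v\in\LL_\eta\}.
\end{align*}
The quantity $\Gamma_n$ only involves linear functionals. We prove that
\begin{equation}\label{intro}
C_0^{-1}\,\Gamma_n(\omega,\eta)\le\M_n(\omega,\eta)\le C_0\,\Gamma_n(\omega,\eta)
\end{equation}
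with an absolute constant $C_0$. There is no assumption on the eigenvectors of $T$, on the geometry of $X$, or on the moduli.

The two extreme cases of \eqref{intro} are classical. For Lipschitz functions, it follows from the Gaussian covariance identity (see \cite{HPS}). For bounded functions, which appear as a limiting case, it is the theorem of Kolmogorov and Rozanov \cite{KR}. To our knowledge, \eqref{intro} is new between these extremes. The proof uses the covariance identity, a standard discretization from real interpolation (see \cite{BK}), and Grothendieck's inequality. The way in which a truncation error is absorbed is borrowed from a well-known proof of that inequality (see \cite[Chapter 1]{DJT}). Here the truncation is performed by stopping a random walk in $X^*$, which controls two norms at once.

Throughout the paper, $X^*$ is the space of bounded \emph{real} linear functionals on $X$, and $\mu$ is the normalized Lebesgue measure on the unit circle $\T$. We write $\osc f=\sup f-\inf f$, and $\Lip f$ for the Lipschitz constant of $f$. The letter $C$ denotes constants which do not depend on $n$ or on the observables, and $\asymp$ means equality up to such constants. A modulus is nondecreasing and $\omega(t)/t$ is nonincreasing, so that
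\begin{equation}\label{concave}
\min(1,s/t)\,\omega(t)\le\omega(s)\le\max(1,s/t)\,\omega(t)\qquad(s,t>0).
\end{equation}

Section 2 recalls what we need about Gaussian measures and eigenvector fields. Section 3 gives lower bounds which hold for every invariant measure of full support (Theorem \ref{negative}). In Section 4 we decompose the observables and compute their correlations. In Section 5 we prove \eqref{intro} and apply it to $\alpha$-H\"olderian fields. We obtain the speed $n^{-\alpha\min(\beta,\gamma)}$ on any Banach space (Theorem \ref{holder}); in particular, the speed in \eqref{devinck} holds for all Lipschitz functions. On Hilbert spaces we improve the exponent for most $n$ (Theorem \ref{typical}). Both exponents are optimal by Section 3. We then find the exact speed in Devinck's polynomially weighted shifts and for the Kalisch operator, and we finish by sharpening \eqref{devinck} on the spaces $\mathcal X$ and $\mathcal Y$ themselves (Proposition \ref{chaos}).

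\section{Known results about Gaussian measures}

\subsection{Gaussian measures on Banach spaces}

We refer to \cite{Bo} and \cite{J} for this subsection. Let $m$ be a centred Gaussian measure on $X$ which is \emph{nondegenerate}, that is, of full support. Then $X^*$ embeds in $L^2(m)$, and we denote its closure by $\G$. For $w\in\G$ we put
\[
\sigma(w)=\|w\|_{L^2(m)},\qquad Rw=\int_Xw(x)\,x\,dm(x)\in X .
\]
The notation $\|u\|$ is kept for the norm of $X^*$. The operator $R:\G\to X$ is bounded, and $u(Rw)=\langle u,w\rangle$ for $u\in X^*$, the scalar product being that of $L^2(m)$. Hence $R$ has dense range. The \emph{Cameron--Martin unit ball} is the bounded set $\K=\{Rw\,;\ \sigma(w)\le1\}$. We have $\sigma(u)=\sup_\K|u|$, so that
\begin{equation}\label{onK}
|u(z)|\le\min\big(\sigma(u),\|u\|\,\|z\|\big)\qquad(u\in X^*,\ z\in\K).
\end{equation}
The Cameron--Martin theorem states that the translate of $m$ by $Rw$ has density $\exp(w-\sigma(w)^2/2)$ with respect to $m$.

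\begin{Fac}\label{dual}
An element $w$ of $\G$ belongs to $X^*$ and satisfies $\|w\|\le L$ if and only if $|\langle w,w'\rangle|\le L\|Rw'\|$ for every $w'\in\G$.
\end{Fac}

\noindent Indeed, under this condition the map $Rw'\mapsto\langle w,w'\rangle$ extends to a functional $u$ of norm at most $L$, and $u-w$ is orthogonal to $\G$. The converse is clear. In particular, the balls of $X^*$ are closed in $\G$.

If $m$ is $T$-invariant, then $|\I_n(w,w')|\le\sigma(w)\sigma(w')$ for $w,w'\in\G$. By Fact \ref{dual}, $\LL_1$ is the unit ball of $X^*$. We put
\[
\varrho_n=\Gamma_n(1,1)=\sup\{|\I_n(u,v)|\,;\ \|u\|\le1,\ \|v\|\le1\}.
\]

\subsection{Eigenvector fields}

Suppose that $X$ is complex. A \emph{$\T$-eigenvector field} is a bounded measurable map $E:\T\to X$ with $TE(\lambda)=\lambda E(\lambda)$. Each $u\in X^*$ is the real part of a unique complex functional $x^*$, which has the same norm, and we set
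\[
\widehat u(\theta)=2^{-1/2}x^*\big(E(e^{i\theta})\big),\qquad\widehat u_k=\int_0^{2\pi}\widehat u(\theta)e^{-ik\theta}\,d\mu(\theta).
\]
The field is \emph{$\mu$-spanning} if $\widehat u=0$ almost everywhere only for $u=0$. A centred Gaussian measure $m$ is \emph{associated to} $E$ if $\sigma(u)=\|\widehat u\|_2$ for every $u\in X^*$. Such a measure is unique and $T$-invariant, it is nondegenerate when $E$ is $\mu$-spanning, and
\begin{equation}\label{fourier}
\I_n(u,v)=\re\int_0^{2\pi}e^{in\theta}\,\widehat u(\theta)\overline{\widehat v(\theta)}\,d\mu(\theta)=\re\sum_{k\in\mathbb Z}\widehat u_k\overline{\widehat v_{k+n}}.
\end{equation}
On a Hilbert space the associated measure always exists \cite{BG1}, and it is the measure used in \cite{D}. Conditions for its existence on a Banach space are given in \cite{BG2}. We only need a weak form of H\"older continuity.

\begin{Ass}\label{ass}
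There are $\alpha\in(0,1]$ and $C_E>0$ such that, for $u\in X^*$ and $0<h\le\pi$,
\[
\Big(\int_0^{2\pi-h}|\widehat u(\theta+h)-\widehat u(\theta)|^2\,d\mu(\theta)\Big)^{1/2}\le C_E\,h^\alpha\|u\|.
\]
We speak of the \emph{periodic case} when this holds with the integral taken over $[0,2\pi]$.
\end{Ass}

\noindent The assumption of \cite{D} is that $\theta\mapsto E(e^{i\theta})$ is $\alpha$-H\"olderian on $[0,2\pi)$, and it implies Assumption \ref{ass}. If $E$ is $\alpha$-H\"olderian on $\T$, we are in the periodic case.

\subsection{Examples}

\begin{Ex}\label{shift}
Let $1\le p<\infty$, $\kappa>1/p$ and $c_k=\max(1,k)^{-\kappa}$. The weighted shift $(Tx)_k=(c_k/c_{k+1})x_{k+1}$ on $\ell_p(\mathbb Z_+)$ has the $\mu$-spanning field $E(\lambda)=(c_k\lambda^k)_{k\ge0}$. The associated measure is the law of $(c_k\xi_k)_{k\ge0}$, where the $\xi_k$ are independent standard complex Gaussian variables. For $p=2$ and $\kappa=\alpha+\frac12$ with $0<\alpha<1$, the field is exactly $\alpha$-H\"olderian \cite[Theorem 2.16]{D}.
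\end{Ex}

\begin{Ex}\label{kalisch}
The Kalisch operator $Tx(\theta)=e^{i\theta}x(\theta)-\int_0^\theta ie^{it}x(t)\,dt$ on $L^2([0,2\pi])$ has the $\mu$-spanning field $E(e^{i\theta})=\mathbf 1_{(\theta,2\pi)}$, which is only $\frac12$-H\"olderian on $[0,2\pi)$ \cite[Example 2.12]{D}. The functions $\widehat u$ are the absolutely continuous functions which vanish at $2\pi$ and have a square-integrable derivative, and $\|u\|$ is a constant multiple of $\|\widehat u\,'\|_2$. So Assumption \ref{ass} holds with $\alpha=1$.
\end{Ex}

\section{A negative result}

We first show what cannot be expected from a H\"olderian field. The measure need not be Gaussian here, and the supremum which defines $\M_n$ may be restricted to bounded functions.

\begin{Theo}\label{negative}
Let $0<\alpha<1$. There are two operators $T_1$ and $T_2$ on $\ell_2(\mathbb Z)$, each with a $\mu$-spanning field which is $\alpha$-H\"olderian on $\T$, having the following property. For every invariant Borel probability measure of full support, there is $c>0$ such that
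\[
\M_n(\omega,\eta)\ge c\,\big(\omega(s_n)\eta(1)+\omega(1)\eta(s_n)\big)
\]
for all moduli $\omega$ and $\eta$. For $T_1$ this holds with $s_n=n^{-\alpha}$ whenever $n$ is a power of $2$. For $T_2$ it holds with $s_n=n^{-\alpha-1/2}$ for every $n\ge1$.
\end{Theo}

\begin{proof}
We use the shifts $(Tx)_k=(c_k/c_{k+1})x_{k+1}$ given respectively by
\[
c_k=\max_{j\ge0}2^{-j\alpha}\,2^{-\left||k|-2^j\right|}\qquad\text{and}\qquad c_k=\max(1,|k|)^{-\alpha-1/2}.
\]
In both cases the ratios $c_k/c_{k+1}$ are bounded, and $c_{\pm n}\ge s_n$ for the integers $n$ of the statement. Moreover $\sum_{|k|\ge N}c_k^2\le CN^{-2\alpha}$. For the first sequence, the indices $j$ with $2^j\ge N/2$ contribute $O(N^{-2\alpha})$ to this sum, and the others contribute $O(2^{-N})$. The field $E(\lambda)=(c_k\lambda^k)_{k\in\mathbb Z}$ is $\mu$-spanning by the uniqueness of Fourier coefficients, and
\[
\|E(e^{i(\theta+h)})-E(e^{i\theta})\|^2\le\sum_kc_k^2\min(4,k^2h^2)\le C\sum_{j\ge0}4^{-j\alpha}\min(1,4^jh^2)\le C|h|^{2\alpha}.
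\]

Put $y_k(x)=\min(1,|x_k|/c_k)$, so that $y_k\circ T^n=y_{k+n}$. By invariance, all the $y_k$ have the same variance $V$, and $V>0$ because the measure has full support. By \eqref{concave}, $\omega(c_k)y_k\in\Lambda_\omega$ and $\eta(c_k)y_k\in\Lambda_\eta$. Since $\I_n(y_{-n},y_0)=\I_n(y_0,y_n)=V$, we get
\[
\M_n(\omega,\eta)\ge V\max\big(\omega(c_{-n})\eta(c_0),\ \omega(c_0)\eta(c_n)\big).
\]
As $c_0\ge\frac12$, the result follows.
\end{proof}

\begin{Rem}\label{alphaone}
For $\alpha=1$, divide $c_k$ by $\log(2+|k|)$. Then $\sum k^2c_k^2<\infty$, so that $E$ is Lipschitz, and the theorem holds with $s_n$ divided by $\log(2+n)$.
\end{Rem}

\section{Decomposition of the observables}

From now on, $m$ is a nondegenerate centred $T$-invariant Gaussian measure.

\subsection{Decomposition according to scales}

The sets $\LL_\omega$ and $\Lambda_\omega$ can be split in the same way at each scale $t$.

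\begin{Lem}\label{split}
Let $\omega$ be a modulus and $t>0$.\\
$(i)$ For every $u\in\LL_\omega$, there is $v\in X^*$ such that $\sigma(u-v)+t\|v\|\le\omega(t)$.\\
$(ii)$ For every $f\in\Lambda_\omega$ and $q\ge\omega(t)/t$, the function $F_q(x)=\inf_{y\in X}\big(f(x+y)+q\|y\|\big)$ belongs to $\Lambda_\omega$ and satisfies $\Lip F_q\le q$ and $0\le f-F_q\le\omega(t)$.
\end{Lem}

\begin{proof}
$(i)$ For $w\in\G$ we have $|\langle u,w\rangle|=|u(Rw)|\le\omega(t)\max(\sigma(w),\|Rw\|/t)$. We apply the Hahn--Banach theorem to the subspace $\{(w,Rw/t)\}$ of $\G\oplus_\infty X$. It gives $w_0\in\G$ and $v_0\in X^*$ such that $\sigma(w_0)+\|v_0\|\le\omega(t)$ and $\langle u,w\rangle=\langle w_0,w\rangle+v_0(Rw)/t$ for every $w$. Thus $u=w_0+v_0/t$, and $v=v_0/t$ is suitable.

$(ii)$ By \eqref{concave}, $\omega(s)\le\omega(t)+qs$ for every $s$, whence $f-\omega(t)\le F_q\le f$. The function $F_q$ is an infimum of elements of $\Lambda_\omega$. It is also the infimum of the $q$-Lipschitz functions $x\mapsto f(y)+q\|y-x\|$.
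\end{proof}

\begin{Prop}\label{decomp}
Let $\omega$ be a bounded Lipschitz modulus. There is a finite family of pairs of positive numbers $(a_j,L_j)$ such that:\\
$(i)$ $\sum_j\min(a_j,L_jt)\le6\,\omega(t)$ for every $t>0$;\\
$(ii)$ every $f\in\Lambda_\omega$ can be written $f=2\sum_jf_j$ with $\osc f_j\le a_j$ and $\Lip f_j\le L_j$;\\
$(iii)$ every $u\in\LL_\omega$ can be written $u=2\sum_ju_j$ with $u_j\in X^*$, $\sigma(u_j)\le a_j$ and $\|u_j\|\le L_j$.
\end{Prop}

\begin{proof}
Put $\varphi(t)=\omega(t)/t$, and extend $\omega$ and $\varphi$ continuously to $[0,\infty]$. Let $t_0=0$. Given $t_j<\infty$, let $t_{j+1}$ be the least $t\in(0,\infty)$ such that
\[
\omega(t)\ge2\,\omega(t_j)\qquad\text{and}\qquad\varphi(t)\le\varphi(t_j)/2,
\]
and let $t_{j+1}=\infty$ if there is none. Since $\omega$ is bounded, $t_J=\infty$ for some $J$. For each $j<J$ we have
\begin{equation}\label{either}
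\omega(t_{j+1})\le2\,\omega(t_j)\qquad\text{or}\qquad\varphi(t_j)\le2\,\varphi(t_{j+1}).
\end{equation}
This follows from minimality when $t_{j+1}$ is finite, and from $\varphi(\infty)=0$ otherwise.

Set $a_j=\omega(t_{j+1})$ and $L_j=\varphi(t_j)$ for $0\le j<J$. If $t_k\le t\le t_{k+1}$, summing geometric series gives
\[
\sum_{j<k}a_j\le2\,\omega(t_k)\le2\,\omega(t),\qquad\sum_{j>k}L_jt\le2\,t\varphi(t_{k+1})\le2\,\omega(t).
\]
By \eqref{either}, we also have $\min(a_k,L_kt)\le2\,\omega(t)$. This proves $(i)$.

For $(ii)$, let $f^{(0)}=f$ and $f^{(J)}=0$. For $0<j<J$, let $f^{(j)}$ be given by Lemma \ref{split} with $t=t_j$ and $q=\varphi(t_j)$. Then $\osc(f-f^{(j)})\le\omega(t_j)$ and $\Lip f^{(j)}\le\varphi(t_j)$ for $0\le j\le J$, and we take $f_j=\frac12(f^{(j)}-f^{(j+1)})$. The proof of $(iii)$ is identical. At the endpoints, one uses $\sigma(u)=\sup_\K|u|\le\omega(\infty)$, and the bound $\|u\|\le\varphi(0)$ which comes from Fact \ref{dual}.
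\end{proof}

\subsection{Computation of the correlations}

For $\tau>0$, put $Z_\tau(x,y)=\sqrt{1-e^{-\tau}}\,x+e^{-\tau/2}y$. This map sends $m\otimes m$ to $m$. If $\Pi$ denotes the orthogonal projection of $L^2(m)$ onto $\G$, the formula
\[
D_\tau f(x)=\Pi\big[f(Z_\tau(x,\cdot))\big]
\]
therefore defines a contraction $D_\tau:L^2(m)\to L^2(m;\G)$. When $f$ is bounded and continuous, $(\tau,x)\mapsto D_\tau f(x)$ is defined everywhere and continuous. Assertion $(i)$ below is a form of the Gaussian covariance identity \cite{HPS}.

\begin{Prop}\label{covariance}
$(i)$ For $f,g\in L^2(m)$ and $n\ge0$,
\[
\I_n(f,g)=\int_0^\infty\!\!\int_X\I_n\big(D_\tau f(T^nx),D_\tau g(x)\big)\,dm(x)\,d\tau .
\]
In particular, $\int_0^\infty\!\int_X\sigma(D_\tau f(x))^2\,dm(x)\,d\tau=\var f$.\\
$(ii)$ If $f$ is bounded and Lipschitz, then $D_\tau f(x)$ belongs to $X^*$, and
\[
\sigma(D_\tau f(x))\le\osc f,\qquad\|D_\tau f(x)\|\le e^{-\tau/2}\Lip f .
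\]
$(iii)$ Let $\phi_a(t)=\max(-a,\min(t,a))$ for $a>0$. For $u\in X^*$,
\[
D_\tau(\phi_a\circ u)(x)=e^{-\tau/2}\,m\big(\{y\,;\ |u(Z_\tau(x,y))|\le a\}\big)\,u .
\]
\end{Prop}

\begin{proof}
$(i)$ The functions $\mathrm e_u=\exp(u-\sigma(u)^2/2)$, $u\in X^*$, span a dense subspace of $L^2(m)$ (see \cite{J}). With $r=\sqrt{1-e^{-\tau}}$, we have
\begin{equation}\label{exponential}
D_\tau\mathrm e_u(x)=e^{-\tau/2}\,\mathrm e_{ru}(x)\,u .
\end{equation}
If $b=\I_n(u,v)$, then $\I_n(\mathrm e_u,\mathrm e_v)=e^b-1$. The right-hand side of the formula is
\[
\int_0^\infty e^{-\tau}b\,e^{(1-e^{-\tau})b}\,d\tau=e^b-1 .
\]
So the formula holds on the span of the $\mathrm e_u$. The case $n=0$ shows that $f\mapsto(D_\tau f)_{\tau>0}$ is bounded from this span to $L^2(d\tau\otimes m;\G)$. Its continuous extension is still given by the $D_\tau$, since these are contractions. By the Cauchy--Schwarz inequality and the invariance of $m$, both sides of the formula are then continuous in $(f,g)$.

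$(ii)$ The first bound holds because $\Pi$ is a contraction which vanishes on constants. For $w\in\G$, the Cameron--Martin theorem gives
\[
\langle D_\tau f(x),w\rangle=\int_Xf(Z_\tau(x,y))\,w(y)\,dm(y)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\int_Xf\big(Z_\tau(x,y+\varepsilon Rw)\big)\,dm(y).
\]
The absolute value of this is at most $e^{-\tau/2}\Lip f\,\|Rw\|$, and Fact \ref{dual} applies.

$(iii)$ For $c\in\mathbb R$, $s>0$ and $w\in\G$, Gaussian integration by parts gives
\[
\int_X\phi_a(c+su)\,w\,dm=s\,\langle u,w\rangle\,m(|c+su|\le a).
\]
We take $c=r\,u(x)$ and $s=e^{-\tau/2}$.
\end{proof}

\subsection{Removing a truncation}

For a finite real matrix $c=(c_{jl})$, let
\[
\|c\|=\max\Big\{\Big|\sum_{j,l}c_{jl}s_js'_l\Big|\,;\ s_j,s'_l\in\{-1,1\}\Big\}.
\]
By convexity, the maximum is the same over $s_j,s'_l\in[-1,1]$. Grothendieck's inequality states that $|\sum c_{jl}\langle\xi_j,\zeta_l\rangle|\le K_G\|c\|$ for all vectors $\xi_j,\zeta_l$ in the unit ball of a real Hilbert space, and it is known that $K_G<2$ (see \cite{P}).

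\begin{Lem}\label{groth}
Let $A_j$ and $A'_l$ be events of probability at least $7/8$, and put $\tilde c_{jl}=c_{jl}\,\PP(A_j\cap A'_l)$. Then $\|c\|\le2\|\tilde c\|$.
\end{Lem}

\begin{proof}
Let $\chi_j$ and $\chi'_l$ be the indicator functions of the complements of $A_j$ and $A'_l$. Then
\[
c_{jl}-\tilde c_{jl}=c_{jl}\,\EE\chi_j+c_{jl}\,\EE\chi'_l-c_{jl}\,\EE(\chi_j\chi'_l).
\]
The first two matrices on the right have norm at most $\|c\|/8$. By Grothendieck's inequality in $L^2(\PP)$, the third has norm at most $K_G\|c\|/8$. Hence $\|c-\tilde c\|\le\|c\|/2$.
\end{proof}

\section{Speed of mixing}

\subsection{The rate of mixing theorem}

\begin{Theo}\label{main}
Let $T$ be a bounded operator on a separable Banach space, and let $m$ be a nondegenerate centred $T$-invariant Gaussian measure. For all moduli $\omega,\eta$ and every $n\ge0$,
\[
C_0^{-1}\,\Gamma_n(\omega,\eta)\le\M_n(\omega,\eta)\le C_0\,\Gamma_n(\omega,\eta),
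\]
where one may take $C_0=2\cdot10^5$.
\end{Theo}

\begin{proof}
\emph{Step 1: reduction to bounded Lipschitz moduli.} Put $\omega_q(t)=\min(\omega(t),qt,q)$, and define $\eta_q$ likewise. By \eqref{onK}, $\LL_\omega$ is the increasing union of the sets $\LL_{\omega_q}$. If $f\in\Lambda_\omega$ and $q$ is large, Lemma \ref{split} shows that $\phi_{q/2}\circ F_q\in\Lambda_{\omega_q}$. These functions are dominated by $|f|+\omega(1)$ and tend to $f$ pointwise, hence in $L^2(m)$. Consequently
\[
\Gamma_n(\omega,\eta)=\sup_q\Gamma_n(\omega_q,\eta_q),\qquad\M_n(\omega,\eta)=\sup_q\M_n(\omega_q,\eta_q).
\]
We may thus assume that $\omega$ and $\eta$ are bounded and Lipschitz. Let $(a_j,L_j)$ and $(a'_l,L'_l)$ be the families given by Proposition \ref{decomp} for $\omega$ and $\eta$, and put
\[
W_j=\{u\in X^*\,;\ \sigma(u)\le a_j,\ \|u\|\le L_j\},\qquad W'_l=\{v\in X^*\,;\ \sigma(v)\le a'_l,\ \|v\|\le L'_l\}.
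\]
These sets are symmetric, convex and closed in $\G$. By \eqref{onK} and Proposition \ref{decomp} $(i)$,
\begin{equation}\label{sumW}
\sum_jW_j\subset6\,\LL_\omega,\qquad\sum_lW'_l\subset6\,\LL_\eta .
\end{equation}

\emph{Step 2: the lower bound.} Let $u\in\LL_\omega$ and $v\in\LL_\eta$. Write $u=2\sum u_j$ and $v=2\sum v_l$ with $u_j\in W_j$ and $v_l\in W'_l$, and put
\[
c_{jl}=\I_n(u_j,v_l),\qquad f_j=\phi_{3a_j}\circ u_j,\qquad g_l=\phi_{3a'_l}\circ v_l .
\]
We have $|f_j(x)-f_j(y)|\le6\min(a_j,L_j\|x-y\|)$. So for all choices of signs, $\sum s_jf_j\in36\Lambda_\omega$, and similarly $\sum s'_lg_l\in36\Lambda_\eta$. The matrix $\tilde c_{jl}=\I_n(f_j,g_l)$ therefore satisfies $\|\tilde c\|\le36^2\M_n(\omega,\eta)$.

Let $(\tau,x,y,y')$ have law $e^{-\tau}d\tau\otimes m\otimes m\otimes m$, and consider the events
\[
A_j=\{|u_j(Z_\tau(T^nx,y))|\le3a_j\},\qquad A'_l=\{|v_l(Z_\tau(x,y'))|\le3a'_l\}.
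\]
Both $Z_\tau(T^nx,y)$ and $Z_\tau(x,y')$ have law $m$. By Chebyshev's inequality, these events have probability at least $8/9$. Assertions $(i)$ and $(iii)$ of Proposition \ref{covariance} give $\tilde c_{jl}=c_{jl}\,\PP(A_j\cap A'_l)$. By Lemma \ref{groth},
\[
|\I_n(u,v)|\le4\|c\|\le8\cdot36^2\,\M_n(\omega,\eta).
\]

\emph{Step 3: the upper bound.} Let $f\in\Lambda_\omega$ and $g\in\Lambda_\eta$, and write $f=2\sum f_j$ and $g=2\sum g_l$ as in Proposition \ref{decomp}. Fix an integer $N\ge1$, and now put
\[
c_{jl}=\int_0^N\!\!\int_X\I_n\big(D_\tau f_j(T^nx),D_\tau g_l(x)\big)\,dm(x)\,d\tau .
\]
By Proposition \ref{covariance}, $4\sum c_{jl}\to\I_n(f,g)$ as $N\to\infty$. It is enough to bound $\|c\|$ independently of $N$.

Let $\tau_r,x_r,\varepsilon_r$ $(1\le r\le N)$ be independent random variables, where $\tau_r$ is uniform on $(0,N)$, $x_r$ has law $m$, and $\varepsilon_r$ is a uniform random sign. Define
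\[
U_{j,r}=\varepsilon_rD_{\tau_r}f_j(T^nx_r),\qquad V_{l,r}=\varepsilon_rD_{\tau_r}g_l(x_r).
\]
These $\G$-valued variables are centred, and $\EE\,\I_n(U_{j,r},V_{l,r})=c_{jl}/N$. By Proposition \ref{covariance} and the invariance of $m$,
\begin{equation}\label{moments}
U_{j,r}\in W_j,\qquad\sum_{r=1}^N\EE\,\sigma(U_{j,r})^2\le\var f_j\le a_j^2,\qquad\sum_{r=1}^N\EE\|U_{j,r}\|\le2L_j .
\end{equation}
The analogous statements hold for the $V_{l,r}$.

Let $\nu_j$ be the first index $r$ such that $U_{j,1}+\dots+U_{j,r}\notin24\,W_j$, with $\nu_j=N$ if there is none. We apply Kolmogorov's maximal inequality in the Hilbert space $\G$, and Markov's inequality to $\sum_r\|U_{j,r}\|$. By \eqref{moments}, this gives
\begin{equation}\label{exit}
\PP(\nu_j<N)\le\frac1{24^2}+\frac2{24}<\frac18 .
\end{equation}
Since every step lies in $W_j$, the stopped sum $S_j=\sum_{r\le\nu_j}U_{j,r}$ always lies in $25\,W_j$. Define $\nu'_l$ and $S'_l$ in the same way from the $V_{l,r}$ and $W'_l$, and put $\tilde c_{jl}=\EE\,\I_n(S_j,S'_l)$. By \eqref{sumW}, for all signs we have $\sum s_jS_j\in150\,\LL_\omega$ and $\sum s'_lS'_l\in150\,\LL_\eta$. Hence $\|\tilde c\|\le150^2\,\Gamma_n(\omega,\eta)$.

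The events $\{\nu_j\ge r\}$ and $\{\nu'_l\ge r\}$ only depend on the variables of index less than $r$. When we expand $\I_n(S_j,S'_l)$, the terms with two different indices therefore have expectation zero, because of the sign with the larger index. The diagonal terms give
\[
\tilde c_{jl}=\frac{c_{jl}}N\sum_{r=1}^N\PP(\nu_j\ge r,\ \nu'_l\ge r)=c_{jl}\,\PP(A_j\cap A'_l).
\]
Here $A_j=\{\nu_j\ge\rho\}$ and $A'_l=\{\nu'_l\ge\rho\}$, where $\rho$ is uniform on $\{1,\dots,N\}$ and independent of everything else. By \eqref{exit}, Lemma \ref{groth} applies, and $\|c\|\le2\cdot150^2\,\Gamma_n(\omega,\eta)$. Letting $N\to\infty$, we obtain $|\I_n(f,g)|\le180\,000\,\Gamma_n(\omega,\eta)$.
\end{proof}

\begin{Rem}
We have not tried to optimize $C_0$. Since it does not depend on the moduli, we may take $\omega(t)=\min(qt,1)$ and let $q\to\infty$. By the density of Lipschitz functions, the theorem then remains true with $\Lambda_\omega$ replaced by the Borel functions of oscillation at most $1$, and $\LL_\omega$ replaced by $\{u\in X^*\,;\ \sigma(u)\le1\}$. Doing this for both moduli gives the theorem of \cite{KR}, with a worse constant.
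\end{Rem}

\subsection{H\"olderian $\T$-eigenvector fields}

In the rest of the paper, $m$ is associated to a $\mu$-spanning $\T$-eigenvector field $E$, and $n\ge1$. The next lemma turns an estimate on the unit ball of $X^*$ into an estimate on $\LL_\omega$.

\begin{Lem}\label{transfer}
Let $A$ be a linear contraction of $L^2(\T,\mu)$ such that $\|A\widehat v\|_2\le\delta\|v\|$ for every $v\in X^*$. Then $\|A\widehat u\|_2\le\omega(\delta)$ for every $u\in\LL_\omega$.
\end{Lem}

\begin{proof}
We have $\|A\widehat u\|_2\le\sigma(u-v)+\delta\|v\|$ for every $v$, and we use Lemma \ref{split} $(i)$ with $t=\delta$. The case $\delta=0$ is trivial.
\end{proof}

\begin{Theo}\label{holder}
Under Assumption \ref{ass}, there is a constant $C$, depending only on $C_E$ and $\sup\|E\|$, such that for all moduli $\omega$ and $\eta$,
\[
\M_n(\omega,\eta)\le C\big(\omega(n^{-\alpha})\eta(1)+\omega(1)\eta(n^{-\alpha})+\omega(n^{-1/2})\eta(n^{-1/2})\big).
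\]
In the periodic case, the last term can be omitted. In all cases,
\[
\M_n(\beta,\gamma)\le C\,n^{-\alpha\min(\beta,\gamma)}\qquad(0<\beta,\gamma\le1).
\]
\end{Theo}

\begin{proof}
Let $u\in\LL_\omega$ and $v\in\LL_\eta$. Put $\Phi=\widehat u\,\overline{\widehat v}$ and $h=\pi/n$, and let $B=[0,h]\cup[2\pi-h,2\pi]$, so that $\mu(B)=1/n$. As in the proof of \cite[Proposition 2.9]{D}, we translate the variable by $h$ in \eqref{fourier}. Since $e^{inh}=-1$, this gives
\[
2|\I_n(u,v)|\le\int_0^{2\pi-h}|\Phi(\theta+h)-\Phi(\theta)|\,d\mu(\theta)+\int_B|\Phi|\,d\mu .
\]
Put $S=\sup\|E\|$ and $\delta=C_Eh^\alpha$. We apply Lemma \ref{transfer} to the identity, to multiplication by $\mathbf 1_B$, and to $\psi\mapsto\frac12\mathbf 1_{[0,2\pi-h]}(\psi(\cdot+h)-\psi)$. We obtain
\[
\|\widehat u\|_2\le\omega(S),\qquad\|\mathbf 1_B\widehat u\|_2\le\omega(S/\sqrt n),\qquad\big\|\mathbf 1_{[0,2\pi-h]}(\widehat u(\cdot+h)-\widehat u)\big\|_2\le2\,\omega(\delta),
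\]
and the same bounds for $v$ and $\eta$. By the Cauchy--Schwarz inequality,
\[
\Gamma_n(\omega,\eta)\le\omega(\delta)\eta(S)+\omega(S)\eta(\delta)+\tfrac12\,\omega(S/\sqrt n)\,\eta(S/\sqrt n).
\]
In the periodic case we translate on the whole circle, and the integral over $B$ does not appear. We conclude by \eqref{concave} and Theorem \ref{main}. The last assertion follows because $(\beta+\gamma)/2\ge\alpha\min(\beta,\gamma)$.
\end{proof}

By Theorem \ref{negative}, when $\alpha<1$ the bound of the periodic case is optimal up to a constant, for every pair of moduli. By Remark \ref{alphaone}, the exponent $\alpha\min(\beta,\gamma)$ is also optimal when $\alpha=1$.

\begin{Rem}
Smoother fields give faster speeds. Let $r_N$ be the supremum of $(\sum_{|k|\ge N}|\widehat u_k|^2)^{1/2}$ over $\|u\|\le1$. In the series \eqref{fourier}, one of $|k|$ and $|k+n|$ is at least $n/2$. So Lemma \ref{transfer} and Theorem \ref{main} give
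\[
\M_n(\omega,\eta)\le C_0\big(\omega(r_{n/2})\eta(r_0)+\omega(r_0)\eta(r_{n/2})\big).
\]
In particular, if $E$ is analytic in a neighbourhood of $\T$, the correlations of H\"olderian functions decrease exponentially.
\end{Rem}

For the operator $T_1$ of Theorem \ref{negative}, the lower bound $n^{-\alpha\min(\beta,\gamma)}$ was only obtained along a sparse sequence. On a Hilbert space this is unavoidable.

\begin{Theo}\label{typical}
Suppose that $X$ is a Hilbert space and that $E$ is $\alpha$-H\"olderian on $\T$. Then
\begin{equation}\label{meansquare}
\sum_{N\le n<2N}\varrho_n^2\le CN^{-2\alpha}\qquad(N\ge1).
\end{equation}
Moreover, if $0<\beta,\gamma\le1$ and $\vartheta<(\alpha+\frac12)\min(\beta,\gamma)$, then $\M_n(\beta,\gamma)\le n^{-\vartheta}$ for every $n$ outside a set of density zero.
\end{Theo}

\begin{proof}
The rank one operator $F(\lambda)=\langle E(\lambda),\cdot\rangle E(\lambda)$ is an $\alpha$-H\"olderian function of $\lambda$ for the Hilbert--Schmidt norm. Put $F_n=\int_\T\lambda^nF(\lambda)\,d\mu(\lambda)$. By \eqref{fourier}, $\varrho_n\le\|F_n\|_{HS}$. Parseval's identity gives $\sum_n|e^{inh}-1|^2\|F_n\|_{HS}^2\le Ch^{2\alpha}$. For $h=\pi/(2N)$ and $N\le n<2N$ we have $|e^{inh}-1|^2\ge2$, which proves \eqref{meansquare}. So for small $\varepsilon>0$, only $O(N^{1-2\varepsilon})$ integers $n\in[N,2N)$ satisfy $\varrho_n>n^{-\alpha-1/2+\varepsilon}$.

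Let $b=\min(\beta,\gamma)$. It remains to show that $\M_n(\beta,\gamma)\le C_{b'}\varrho_n^{b'}$ whenever $0<b'<b$. As $\K$ is bounded, $\LL_\beta$ and $\LL_\gamma$ are contained in a multiple of $\LL_b$. Let $u,v\in\LL_b$. We apply Lemma \ref{split} $(i)$ with $t=2^{-j}$, $j\ge0$, and take successive differences. This gives $u=\sum_{j\ge0}u_j$ in $\G$, with $\sigma(u_j)\le C2^{-jb}$ and $\|u_j\|\le C2^{j(1-b)}$. Decomposing $v$ in the same way, we get
\[
|\I_n(u,v)|\le C\sum_{j,l\ge0}2^{-(j+l)b}\min(1,2^{j+l}\varrho_n)\le C\varrho_n^{b'}\sum_{j,l\ge0}2^{-(j+l)(b-b')} .
\]
Theorem \ref{main} concludes the proof.
\end{proof}

\noindent The operator $T_2$ of Theorem \ref{negative}, with Remark \ref{alphaone} if $\alpha=1$, shows that the exponent $(\alpha+\frac12)\min(\beta,\gamma)$ cannot be increased.

\subsection{Exact speeds in the examples}

Throughout this subsection, $0<\beta,\gamma\le1$. We shall use the following consequence of \eqref{onK}: if $\sigma(u)\le t^\beta$ and $\|u\|\le t^{\beta-1}$ for some $t>0$, then $u\in\LL_\beta$.

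\begin{Prop}
For the Kalisch operator, $\M_n(\beta,\gamma)\asymp n^{-\min(\beta,\gamma)}$.
\end{Prop}

\begin{proof}
The upper bound follows from Theorem \ref{holder} and Example \ref{kalisch}. Let $\psi\ne0$ be a smooth real function with compact support in $(0,2\pi)$, and define $u,v$ by $\widehat u=\psi$ and $\widehat v=n^{-\gamma}e^{in\theta}\psi$. Then $\sigma(v)\le Cn^{-\gamma}$ and $\|v\|\le Cn^{1-\gamma}$, so that $v\in C\LL_\gamma$. Also $u\in C\LL_\beta$, and $\I_n(u,v)=n^{-\gamma}\|\psi\|_2^2$. In the same way, the choice $\widehat u=n^{-\beta}e^{-in\theta}\psi$, $\widehat v=\psi$ gives $\Gamma_n(\beta,\gamma)\ge n^{-\beta}/C$. We conclude by Theorem \ref{main}.
\end{proof}

For weighted shifts, Theorem \ref{main} is precise enough to detect logarithmic factors.

\begin{Prop}\label{exactshift}
In Example \ref{shift}, put $d=\max(0,\frac1p-\frac12)$ and $\Delta=\gamma d-\beta(\kappa-d)$. For $n\ge2$,
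\[
\M_n(\beta,\gamma)\asymp
\begin{cases}
n^{-\kappa\gamma}&\text{if }\Delta<0,\\
n^{-\kappa\gamma}\log n&\text{if }\Delta=0\text{ and }\gamma<1,\\
n^{-\kappa}(\log n)^{1/p}&\text{if }\Delta=0\text{ and }\gamma=1,\\
n^{-(\kappa-d)(\beta+\gamma)}&\text{if }\Delta>0.
\end{cases}
\]
The first case occurs whenever $p\ge2$ or $\beta\ge\gamma$.
\end{Prop}

\begin{proof}
If $p\ge2$, then $d=0$ and $\Delta<0$. If $p<2$, then $\kappa-d>\frac12\ge d$. This proves the last sentence. By Theorem \ref{main}, it remains to estimate $\Gamma_n(\beta,\gamma)$.

Let $p'$ be the conjugate exponent of $p$. We have $\widehat u_k=0$ for $k<0$, and $\|u\|=\sqrt2\,\|(\widehat u_k/c_k)_{k\geq 0}\|_{p'}$. For $j\ge0$, put
\[
Q_j=\{k\,;\ 2^j\le k+1<2^{j+1}\},\qquad t_{n,j}=2^{jd}\max(n,2^j)^{-\kappa}.
\]
On $n+Q_j$ we have $c_k\asymp\max(n,2^j)^{-\kappa}$. By H\"older's inequality,
\begin{equation}\label{block}
\Big(\sum_{k\in n+Q_j}|\widehat v_k|^2\Big)^{1/2}\le C\,t_{n,j}\,\big\|(\widehat v_k/c_k)_{k\in n+Q_j}\big\|_{p'}\le C\,t_{n,j}\|v\|,
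\end{equation}
and this also holds for $n=0$. Lemma \ref{transfer} and \eqref{fourier} now give
\[
\Gamma_n(\beta,\gamma)\le C\sum_{j\ge0}t_{0,j}^\beta\,t_{n,j}^\gamma\le C\,n^{-\kappa\gamma}\sum_{2^j\le n}2^{j\Delta}+C\,n^{-(\kappa-d)(\beta+\gamma)}.
\]
Since $(\kappa-d)(\beta+\gamma)=\kappa\gamma-\Delta$, this is the required upper bound, except in the third case. In that case $\|v\|\le1$. We use the first inequality in \eqref{block}, and then H\"older's inequality over the indices $j$ with $2^j\le n$. This replaces $\log n$ by $(\log n)^{1/p}$.

For the lower bounds, define $u^j,v^j\in X^*$ by
\[
\widehat{u^j}_k=t_{0,j}^\beta\,2^{-j/2}\,\mathbf 1_{Q_j}(k),\qquad\widehat{v^j}_k=t_{n,j}^\gamma\,2^{-j/2}\,\mathbf 1_{n+Q_j}(k).
\]
Then $\I_n(u^j,v^j)=t_{0,j}^\beta t_{n,j}^\gamma$, and $\I_n(u^j,v^l)=0$ for $j\ne l$. If $p<2$ or $j=0$, we have
\[
\sigma(u^j)=t_{0,j}^\beta,\qquad\|u^j\|\le Ct_{0,j}^{\beta-1},\qquad\sigma(v^j)=t_{n,j}^\gamma,\qquad\|v^j\|\le Ct_{n,j}^{\gamma-1},
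\]
so that $u^j\in C\LL_\beta$ and $v^j\in C\LL_\gamma$. We take $j=0$ if $\Delta<0$, and $j=\lfloor\log_2n\rfloor$ if $\Delta>0$.

Finally, suppose that $\Delta=0$, so that $d>0$ and $\beta<1$. Let $u$ and $v$ be the sums of the $u^j$ and of the $v^j$ over $2^j\le n$. Then $\I_n(u,v)\asymp n^{-\kappa\gamma}\log n$. As $(t_{0,j})_j$ is a nonconstant geometric sequence, \eqref{onK} gives
\[
|u(z)|\le C\sum_j\min\big(t_{0,j}^\beta,\ t_{0,j}^{\beta-1}\|z\|\big)\le C\|z\|^\beta\qquad(z\in\K).
\]
Thus $u\in C\LL_\beta$. If $\gamma<1$, the same argument gives $v\in C\LL_\gamma$, since $t_{n,j}=2^{jd}n^{-\kappa}$ in this range. If $\gamma=1$, then $\|v\|\le C(\log n)^{1/p'}$, because the $v^j$ have disjoint supports. This gives the two remaining lower bounds.
\end{proof}

\subsection{The spaces $\mathcal X$ and $\mathcal Y$}

The spaces in \eqref{devinck} contain functions which are not uniformly continuous. We finish by showing that $\varrho_n$ controls their correlations too. Let $X$ be a Hilbert space, and put $\|E\|_2^2=\int_\T\|E\|^2\,d\mu$. Let $(\xi_i)$ be the coordinate functionals of a real orthonormal basis which diagonalizes the covariance, and let $\sigma_i=\sigma(\xi_i)$. Then $\sum\sigma_i^2=\|E\|_2^2$. The component of $f\in L^2(m)$ in the $k$-th Wiener chaos can be expanded in Wick products,
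\[
f_k=\sum_{i_1,\dots,i_k}a_{i_1,\dots,i_k}:\!\xi_{i_1}\cdots\xi_{i_k}\!:\,,
\]
with symmetric coefficients. Following \cite{D}, let $\mathcal B_{f_k}$ be the $k$-linear form on $\ell_2$ which has these coefficients. The norms in \eqref{devinck} satisfy $\|f\|_{\mathcal X}\ge\sup_k\|\mathcal B_{f_k}\|$ and $\|g\|_{\mathcal Y}\ge\sup_kk!\,\|\mathcal B_{g_k}\|$.

\begin{Prop}\label{chaos}
If all the forms $\mathcal B_{f_k}$ and $\mathcal B_{g_k}$ are bounded, then
\[
|\I_n(f,g)|\le\varrho_n\sum_{k\ge1}k!\,\|E\|_2^{2k-2}\,\|\mathcal B_{f_k}\|\,\|\mathcal B_{g_k}\| .
\]
In particular, under the normalization $\|E\|_2<1$ made in the proof of \cite[Theorem 5.19]{D}, we have $|\I_n(f,g)|\le C\varrho_n\|f\|_{\mathcal X}\|g\|_{\mathcal Y}$.
\end{Prop}

\begin{proof}
Comparing homogeneous terms in \eqref{exponential} gives $D_\tau f_k=e^{-\tau/2}(1-e^{-\tau})^{(k-1)/2}Df_k$, where
\[
Df_k=k\sum_i\Big(\sum_{i_1,\dots,i_{k-1}}a_{i_1,\dots,i_{k-1},i}:\!\xi_{i_1}\cdots\xi_{i_{k-1}}\!:\Big)\,\xi_i .
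\]
Since $\sum_ia_{i_1,\dots,i_{k-1},i}^2\le\|\mathcal B_{f_k}\|^2$, we have
\[
\int_X\|Df_k(x)\|^2\,dm(x)=k\cdot k!\sum_{i_1,\dots,i_k}a_{i_1,\dots,i_k}^2\,\sigma_{i_1}^2\cdots\sigma_{i_{k-1}}^2\le k\cdot k!\,\|E\|_2^{2k-2}\|\mathcal B_{f_k}\|^2 .
\]
As $\int_0^\infty e^{-\tau}(1-e^{-\tau})^{k-1}\,d\tau=1/k$, Proposition \ref{covariance} and the Cauchy--Schwarz inequality bound $|\I_n(f_k,g_k)|$ by the $k$-th term of the announced series. Composition with $T$ preserves each Wiener chaos, so $\I_n(f,g)=\sum_{k\ge1}\I_n(f_k,g_k)$.
\end{proof}

We have $\varrho_n\le\M_n(1,1)\le Cn^{-\alpha}$ by Theorem \ref{holder}. So Proposition \ref{chaos} contains \eqref{devinck}, under the weaker Assumption \ref{ass}. For a field which is $\alpha$-H\"olderian on $\T$, \eqref{meansquare} improves the speed to $n^{-\alpha-1/2}$ in quadratic mean.

For polynomials, the series above is finite and no normalization is needed. Their speed is $O(1/n)$ for the Kalisch operator, where \cite{D} gives $n^{-1/2}$. For the shift of Example \ref{shift} with $p=2$ and $\kappa=\alpha+\frac12$, it is $O(n^{-\alpha-1/2})$ for every $\alpha>0$, by Proposition \ref{exactshift}. For this shift, \cite{D} gives $n^{-\alpha}$. Bayart \cite{Ba} obtained, with a different measure, the speed $n^{-\alpha-1/2}$ for $\alpha>\frac12$, the speed $(\log n)/n$ for $\alpha=\frac12$, and the speed $n^{-2\alpha}$ for $\alpha<\frac12$.

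\end{document}
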